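\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\caH}{\mathcal H}
\newcommand{\caP}{\mathcal P}
\newcommand{\caU}{\mathcal U}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gibbsianness of classical restrictions]{A short proof of Gibbsianness
for classical restrictions of quantum spin systems at low temperature}
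\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of De Roeck, Maes, Neto\v{c}n\'y and
Sch\"utz that classical restrictions of weakly perturbed gapped product states
are Gibbsian, at low temperature and in the ground state. The evolution over one
long step of imaginary time is shown to have a Lee--Yang property. Asano
contraction carries that property to any number of steps, and Cauchy's estimate
then gives exponential decay of an explicit classical potential. No space-time
diagrams or cluster expansion are needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the statistics of a measurement performed at all sites of a
quantum spin system on $\Z^d$. Let $\omega$ be a thermal state or a ground
state, and let $X=\sum_x x\,Q(x)$ be the spectral decomposition of an observable
of one spin. The outcomes form a random field, the \emph{classical restriction}
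$\mu^X$ of $\omega$, with marginals
\[
 \mu^X(x_\La)=\omega\Bigl(\bigotimes_{i\in\La}Q(x_i)\Bigr).
\]
The main theorem of De Roeck, Maes, Neto\v{c}n\'y and Sch\"utz
\cite[Theorem~4.2]{DMNS} says that $\mu^X$ is a Gibbs distribution at low and at
zero temperature, provided the Hamiltonian is a weak perturbation of one with a
gapped product ground state in which every outcome is possible. We reprove this
theorem under the same hypotheses, together with its quantitative form
\cite[Theorem~7.6]{DMNS}. There are three steps:
\begin{enumerate}
\item For one large time $\tau$, the matrix elements of $\e^{-\tau H}$ between
product vectors from a large polydisc do not vanish. This remains true after a
deformation with one complex parameter per site.
\item The absence of zeros survives products and traces. It therefore passes to
$\e^{-\beta H}=(\e^{-\tau H})^n$ and to the measurement, with no loss as $n$
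grows.
\item The logarithm of a probability is then holomorphic in the parameters. Its
Taylor series, sorted by the sites that occur, is the classical potential.
\end{enumerate}

Section~\ref{sec:ex} shows the idea in an example. Sections~\ref{sec:setup}
and~\ref{sec:res} give the definitions and the theorem, and
Section~\ref{sec:disc} compares the method with earlier work. The proof occupies
Sections~\ref{sec:zero} and~\ref{sec:low} and relies on none of the cited
results.

\section{Example: the quantum Ising chain}\label{sec:ex}

Take $H=-J\sum_i\sigma^x_i\sigma^x_{i+1}+h\sum_i(1-\sigma^z_i)$ on a finite
chain, with $h>0$, and form the polynomial
\[
 W(s,t)=\Bigl(\bigotimes_i\bigl(\langle\uparrow|+s_i\langle\downarrow|\bigr)\Bigr)
 \,\e^{-\beta H}\,
 \Bigl(\bigotimes_i\bigl(|{\uparrow}\rangle+t_i|{\downarrow}\rangle\bigr)\Bigr).
\]
When $\sigma^x$ is measured, the outcomes $x_i=\pm1$ have probability
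proportional to $W(x,x)$. For $J=0$ we find
$W=\prod_i(1+\e^{-2\beta h}s_it_i)$, which has no zeros for
$|s_i|,|t_i|<\e^{\beta h}$. At low temperature the points $(x,x)$ thus lie deep
inside a zero-free polydisc. We will see that such a polydisc persists for small
$J$, uniformly in the length of the chain and as $\beta\to\infty$.

When $\sigma^z$ is measured, the outcome $\downarrow$ corresponds to
$s_i=t_i=\infty$, and the argument does not apply. That restriction of the
ground state is indeed not Gibbsian for small $J\neq0$
\cite[Theorem~4.3]{DMNS}.

\section{Set-up}\label{sec:setup}

\subsection{Quantum equilibrium states}
Each site of $\Z^d$ carries a copy of $\caH=\bbC^m$, and
$\caH_\La=\caH^{\otimes\La}$ for finite $\La\subset\Z^d$. Distances are taken in
the maximum norm. As in \cite{DMNS}, an \emph{interaction} $\Phi$ is a
translation-invariant family of self-adjoint operators $\Phi(A)$ on $\caH_A$,
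which vanish unless the finite set $A$ is nonempty and connected. We put
\[
 \|\Phi\|_\kappa=\sum_{A\ni0}\e^{\kappa|A|}\|\Phi(A)\|,\qquad
 H^\Phi_\La=\sum_{A\subset\La}\Phi(A),\qquad
 \omega^\beta_\La=\frac{\Tr(\,\cdot\;\e^{-\beta H^\Phi_\La})}{\Tr\e^{-\beta H^\Phi_\La}} .
\]
The finite-volume ground state is
$\omega_\La^\infty=\lim_{\beta\to\infty}\omega_\La^\beta$. For $\beta\le\infty$,
the infinite-volume state $\omega^\beta$ is the weak$^*$ limit of
$\omega^\beta_\La$ as $\La\nearrow\Z^d$. Its existence is part of what we prove.

\subsection{Classical restriction and Gibbsianness}
The classical restrictions of $\omega^\beta$ and $\omega^\beta_\La$ are denoted
by $\mu^{\beta,X}$ and $\mu^{\beta,X}_\La$. They are probability distributions
on $\Omega=\spc(X)^{\Z^d}$ and $\Omega_\La=\spc(X)^\La$.

\begin{definition}
A distribution $\mu$ on $\Omega$ is \emph{Gibbsian} with potential $\Psi$ if the
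functions $\Psi_A:\Omega_A\to\mathbb R$ form a translation-invariant family with
$\sum_{A\ni0}\|\Psi_A\|_\infty<\infty$ and, for each finite $\Gamma$, almost
surely
\begin{equation}\label{eq:dlr}
 \mu(x_\Gamma\,|\,x_{\Gamma^c})=\frac1{\mathcal Z_\Gamma(x_{\Gamma^c})}
 \exp\Bigl(-\sum_{A\cap\Gamma\neq\emptyset}\Psi_A(x_A)\Bigr),
\end{equation}
where $\mathcal Z_\Gamma$ normalizes the sum over $x_\Gamma$.
\end{definition}

\section{Results}\label{sec:res}

The hypotheses are those of \cite{DMNS}. Fix a rank-one orthogonal projection
$\caP$ on $\caH$, and let $N_\La=\sum_{i\in\La}\caP_i^\perp$ count the excited
sites.

\begin{assumption}\label{as:1}
We have $\Phi=\Phi_0+\Upsilon$ for interactions $\Phi_0,\Upsilon$. There are an
integer $r\ge1$ and a number $g>0$ such that $\Phi_0(A)=0$ for $\diam A>r$ and,
for all finite $\La$ and $i\in\La$,
\[
 [H^{\Phi_0}_\La,\caP_i]=0,\qquad
 H^{\Phi_0}_\La\,\caP^{\otimes\La}=0,\qquad
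 H^{\Phi_0}_\La\ge gN_\La .
\]
\end{assumption}

In \cite{DMNS} this is written, equivalently, on each joint eigenspace of the
$\caP_i$.

\begin{assumption}\label{as:2}
The numbers $p(x)=\Tr(Q(x)\caP)$, $x\in\spc(X)$, have minimum $p>0$.
\end{assumption}

\begin{theorem}[Low temperature and weak coupling \cite{DMNS}]\label{thm}
Suppose Assumptions~\ref{as:1} and~\ref{as:2} hold, and let $c\ge0$. There are
$\kappa_{\min},\beta_{\min}>0$, depending only on $d,m,r,g,p,c$, with the
following properties. If $\|\Upsilon\|_\kappa\le1$ for some
$\kappa\ge\kappa_{\min}$, then for all $\beta\in[\beta_{\min},\infty]$:
\begin{enumerate}
\item The limit $\omega^\beta$ exists and is weak$^*$ continuous in $\beta$. In
particular, the limits $\La\nearrow\Z^d$ and $\beta\to\infty$ commute.
\item The restriction $\mu^{\beta,X}$ is Gibbsian with a potential $\Psi^\beta$
that satisfies
\[
 \sum_{A\ni0}\e^{c(|A|+\diam A)}\sup_{\beta\ge\beta_{\min}}
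 \|\Psi^\beta_A\|_\infty<\infty,\qquad
 \Psi^\infty_A=\lim_{\beta\to\infty}\Psi^\beta_A .
\]
\item In finite volume,
$\mu_\La^{\beta,X}(x_\La)=\exp\bigl(-\sum_{A\subset\La}\Psi^\beta_{\La,A}(x_A)\bigr)$,
where $\Psi^\beta_{\La,A}=\Psi^\beta_A$ as soon as $\dist(A,\La^c)>r$.
\end{enumerate}
\end{theorem}

The thresholds are explicit, see \eqref{eq:const}. They satisfy
$g\beta_{\min}\le2\log(1/p)+(r+1)c+C(d,m,r)$.

\section{Discussion}\label{sec:disc}

\subsection{Fluctuation theory}
Translation-invariant Gibbs distributions obey a large deviation principle
\cite{Ge}. As explained in \cite{DMNS}, Theorem~\ref{thm} therefore gives one
for the averages $|\La|^{-1}\sum_{i\in\La}X_i$ in the quantum state. That paper
also treats high temperatures and the non-Gibbsian example of
Section~\ref{sec:ex}; we do not revisit those results.

\subsection{Earlier work}
The only earlier proof of Theorem~\ref{thm} that we know is the one in
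\cite[Section~7]{DMNS}. It follows quantum Pirogov--Sinai theory \cite{BKU,DFF}
in turning the Dyson series into a gas of polymers in continuous space-time. An
auxiliary gas of polymer constituents and tree estimates are used to verify the
Koteck\'y--Preiss criterion \cite{KP}, after which the cluster expansion theorem
of \cite{Ue} applies. Recent results on a different locality property of weakly
interacting thermal states, local indistinguishability, also rest on cluster
expansions; see \cite{HLW} and the references there.

The tools used here are old. Long time steps appear in Kennedy and Tasaki
\cite{KT}. Yarotsky \cite{Ya} estimates one step by making the couplings complex
and applying the Schwarz lemma, and our treatment of one step is modelled on
his. Both works continue with a space-time cluster expansion. The induction in
Lemma~\ref{lem:local} is the non-vanishing argument for subset polymers of
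Gruber and Kunz \cite{GK}, in the inductive form of \cite{Do,BFP}. It is all the
polymer theory we need. Deducing decay from the absence of zeros goes back to
\cite{PL,DS}, and an inclusion--exclusion formula like \eqref{eq:w} is used in
\cite{DMNS} at high temperature.

Lemma~\ref{lem:asano} is a variant of Asano contraction \cite{As,Ru}. Asano, and
Suzuki and Fisher \cite{SF}, used contraction along Trotter products for quantum
ferromagnets. Closest to our second step is the work of Wong, Bravyi, Gosset and
Liu \cite{WBGL} on Lee--Yang tensors for qubits. They use closure under products
and under $\sigma^x$-measurements, and they expand the logarithm of amplitudes in
a Taylor series. To have the Lee--Yang property at \emph{all} temperatures is
very restrictive \cite{We}. What we add is that every Hamiltonian in
Theorem~\ref{thm} has it after one \emph{long} step, along with a deformation
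that lets one read off the potential from it.

\section{Two criteria for the absence of zeros}\label{sec:zero}

\subsection{Functions that factorize}
Two sets of sites are \emph{separated} if their distance exceeds $r$. A nonempty
set is \emph{$r$-connected} if it is not the union of two nonempty separated
sets. Let $\bar S$ be the set of sites within distance $r$ of $S$, and put
$\Delta=(2r+1)^d$, so that $|\bar S|\le\Delta|S|$. A given site lies in at most
$\Delta^{2k}$ $r$-connected sets of size $k$. Indeed, going around a spanning
tree exhibits each of them as the range of a walk from that site with $2k$ steps
of length at most $r$.

Fix a finite $\La$ and let
$\bbD_\rho=\{z\in\bbC^\La:|z_i|\le\rho\text{ for all }i\}$. For $S\subset\La$,
let $z_S$ be $z$ with the coordinates outside $S$ set to zero. If $F$ is
holomorphic near $\bbD_\rho$, let $F_A$ be the sum of those terms of its Taylor
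series at $0$ in which exactly the variables $z_i$, $i\in A$, occur. For
$\lambda<\rho$ and $z\in\bbD_\lambda$,
\begin{equation}\label{eq:cauchy}
 F(z_S)=\sum_{A\subset S}F_A(z),\qquad
 |F_A(z)|\le\Bigl(\frac{\lambda}{\rho-\lambda}\Bigr)^{|A|}
 \max_{\zeta\in\bbD_\rho}|F(\zeta_A)| .
\end{equation}
The inequality is Cauchy's estimate for the coefficients, followed by one
geometric series for each $i\in A$.

We say that $F$ \emph{factorizes} if $F(0)=1$ and
$F(z_{S\cup S'})=F(z_S)F(z_{S'})$ for all separated $S,S'$. Comparing Taylor
coefficients then gives $F_{S\cup S'}=F_SF_{S'}$ for such sets.

\begin{lemma}\label{lem:local}
Let $K,\lambda>0$ and $\rho=\lambda(1+3\Delta^22^\Delta K)$. Suppose that $F$ is
entire, factorizes, and satisfies $|F(z_S)|\le K^{|S|}$ for all $z\in\bbD_\rho$
and $S\subset\La$. Then $F$ has no zeros in $\bbD_\lambda$.
\end{lemma}

\begin{proof}
Fix $z\in\bbD_\lambda$ and put $f(S)=F(z_S)$. Since $f(\emptyset)=1$, it
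suffices to show that $|f(S)|\ge\frac12|f(S\setminus\{i\})|$ whenever $i\in S$.
We use induction on $|S|$. A subset of $S$ that contains $i$ splits uniquely
into an $r$-connected set $C\ni i$ and a subset of $S\setminus\bar C$. Hence
\[
 f(S)=f(S\setminus\{i\})+
 \sum_{\substack{i\in C\subset S\\ C\ r\text{-connected}}}F_C(z)\,f(S\setminus\bar C).
\]
Here $|F_C(z)|\le(3\Delta^22^\Delta)^{-|C|}$ by \eqref{eq:cauchy}. The induction
hypothesis, used at most $\Delta|C|$ times, gives
$|f(S\setminus\bar C)|\le2^{\Delta|C|}|f(S\setminus\{i\})|$. The sum over $C$
therefore has modulus at most
$\sum_{k\ge1}3^{-k}|f(S\setminus\{i\})|=\frac12|f(S\setminus\{i\})|$.
\end{proof}

\subsection{Asano contraction}
Coordinates and transposes refer to an orthonormal basis
$\xi_0,\dots,\xi_{m-1}$ of $\caH$ with $\caP\xi_0=\xi_0$. Put
\[
 M=2/p,\qquad R=5m^2M,\qquad
 \caU=\{u\in\caH: u_0=1,\ |u_k|\le R\text{ for all }k\}.
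\]
A matrix $O$ on $\caH$ is \emph{admissible} if $O_{00}=1$ and $\|O\|\le M$. The
identity $I$ and the matrices $Q(x)/p(x)$ are admissible. The \emph{contraction}
of a bilinear form $b$ with $O$ is the number
$b[O]=\sum_{k,l}O_{kl}\,b(\xi_k,\xi_l)$.

\begin{lemma}\label{lem:asano}
If a bilinear form $b$ has no zeros on $\caU\times\caU$ and $O$ is admissible,
then
\[
 \Bigl|\frac{b[O]}{b(\xi_0,\xi_0)}-1\Bigr|\le\frac15 .
\]
\end{lemma}

\begin{proof}
If $a_0+\dots+a_js^j$ has no zeros in $|s|\le R$, then $|a_j|\le R^{-j}|a_0|$,
because either $a_j=0$ or $\pm a_0/a_j$ is the product of the roots. Apply this,
for $k,l\ge1$, to
\[
 b(\xi_0+s\xi_k,\xi_0),\qquad b(\xi_0,\xi_0+s\xi_l),\qquad
 b(\xi_0+s\xi_k,\xi_0+s\xi_l).
\]
We get $|b(\xi_k,\xi_l)|\le|b(\xi_0,\xi_0)|/R$ for all $(k,l)\neq(0,0)$. The
claim follows from $O_{00}=1$, $|O_{kl}|\le M$ and $m^2M/R=1/5$.
\end{proof}

\section{Low temperature regime}\label{sec:low}

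Put $K=\e\,mR^2$, $\varepsilon=\e^{-c(r+1)}/(2\Delta^2)$ and
$\lambda=1+2/\varepsilon$. With $\rho$ as in Lemma~\ref{lem:local}, we choose
\begin{equation}\label{eq:const}
 \beta_{\min}=g^{-1}\log\rho,\qquad
 \e^{\kappa_{\min}}=\rho^2(1+2\beta_{\min}).
\end{equation}
Fix $\La$ and, for now, a finite $\beta\ge\beta_{\min}$. Write $\beta=n\tau$
with an integer $n\ge1$ and $\beta_{\min}\le\tau\le2\beta_{\min}$.

\subsection{One time step}
Let $S\subset\La$. By Assumption~\ref{as:1}, $H_\La^{\Phi_0}$ preserves the
subspace $\caH_S\otimes\xi_0^{\otimes(\La\setminus S)}$. It acts there as an
operator $h_S$ on $\caH_S$ which commutes with $N_S$ and satisfies
$h_S\ge gN_S$. The same assumption gives $\Phi_0(A)\xi_0^{\otimes A}=0$, by
induction on $|A|$. Therefore
\[
 h_S=\sum_{A\subset\La,\ A\cap S\neq\emptyset}\langle\Phi_0(A)\rangle_{A\setminus S},
\]
where the bracket is the partial expectation in $\xi_0^{\otimes(A\setminus S)}$.
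Since $\Phi_0$ has range $r$, the operator $h_S$ is the same for all
$\La\supset\bar S$, and $h_{S\cup S'}=h_S+h_{S'}$ for separated $S,S'$.

For $z\in\bbC^\La$ define, on $\caH_S$,
\begin{gather*}
 D_S(z)=\bigotimes_{i\in S}(\caP+z_i\caP^\perp),\qquad
 V_S(z)=\sum_{B\subset S}\Bigl(\prod_{i\in B}z_i\Bigr)\Upsilon(B),\\
 T_S(z)=D_S(z)\,\e^{-\tau(h_S+V_S(z))},
\end{gather*}
and write $T=T_\La$. At $\one=(1,\dots,1)$ we have
$T(\one)=\e^{-\tau H_\La^\Phi}$, while setting $z_i=0$ freezes site $i$ in the
state $\xi_0$. More precisely, for all $S$ and all $S'$ separated from $S$,
\begin{equation}\label{eq:fact}
 T(z_S)=T_S(z)\otimes\caP^{\otimes(\La\setminus S)},\qquad
 T_{S\cup S'}(z)=T_S(z)\otimes T_{S'}(z).
\end{equation}
The first identity holds because $V_\La(z_S)=V_S(z)$, and the factor
$\caP^{\otimes(\La\setminus S)}$ of $D_\La(z_S)$ commutes with
$H_\La^{\Phi_0}+V_S(z)$. The second holds because $h$ is additive and a
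connected $B\subset S\cup S'$ lies in $S$ or in $S'$.

\begin{lemma}\label{lem:norm}
For $z\in\bbD_\rho$ and $S\subset\La$ we have $\|T_S(z)\|\le\e^{|S|}$.
\end{lemma}

\begin{proof}
Put $a=\tau^{-1}\log\rho\in(0,g]$ and
$G(t)=\e^{taN_S}\e^{-t(h_S+V_S(z))}$ for $0\le t\le\tau$. Then
\[
 G'(t)=-\bigl(h_S-aN_S+\widetilde V(t)\bigr)G(t),\qquad
 \widetilde V(t)=\e^{taN_S}V_S(z)\e^{-taN_S}.
\]
The conjugation turns $\Upsilon(B)$ into $\e^{taN_B}\Upsilon(B)\e^{-taN_B}$,
which has norm at most $\rho^{|B|}\|\Upsilon(B)\|$. By \eqref{eq:const},
\[
 \tau\|\widetilde V(t)\|\le\sum_{B\subset S}\tau\rho^{2|B|}\|\Upsilon(B)\|
 \le|S|\,\|\Upsilon\|_\kappa\le|S| .
\]
Since $h_S-aN_S\ge0$, every vector $\psi$ satisfies
$\frac{d}{dt}\|G(t)\psi\|^2\le2\tau^{-1}|S|\,\|G(t)\psi\|^2$. Thus
$\|G(\tau)\|\le\e^{|S|}$. Finally, $T_S(z)=D_S(z)\rho^{-N_S}G(\tau)$ and
$\|D_S(z)\rho^{-N_S}\|\le1$.
\end{proof}

\subsection{Any number of time steps}
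For a family $O=(O_i)$ of admissible matrices, write
$O_S=\bigotimes_{i\in S}O_i$ and
\[
 Z_O(z)=\Tr\bigl(O_\La\,T(z)^n\bigr).
\]

\begin{proposition}\label{prop:zero}
Let $z\in\bbD_\lambda$. Then $Z_O(z)\neq0$ for every admissible family $O$. If
two such families $O,O'$ differ at only one site, then
$|Z_{O'}(z)/Z_O(z)-1|\le\frac12$.
\end{proposition}

\begin{proof}
Call a multilinear form on copies of $\caH$ \emph{stable} if it is nonzero
whenever all its arguments lie in $\caU$. For families $u=(u_i)_{i\in\La}$ and
$v=(v_i)_{i\in\La}$ of vectors, let
\[
 W_z(u,v)=\Bigl(\bigotimes_{i\in\La}u_i\Bigr)^{\!\top}T(z)
 \Bigl(\bigotimes_{i\in\La}v_i\Bigr).
\]
If all $u_i,v_i$ lie in $\caU$, the entire function $z\mapsto W_z(u,v)$
factorizes, by \eqref{eq:fact} and $u_i^\top\caP v_i=1$. Vectors in $\caU$ have
norm at most $\sqrt m\,R$, so Lemma~\ref{lem:norm} gives
$|W_{z_S}(u,v)|\le K^{|S|}$ on $\bbD_\rho$. By Lemma~\ref{lem:local}, $W_z$ is
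stable for $z\in\bbD_\lambda$. Hence so is the form
\[
 W_z(u^1,v^1)\,W_z(u^2,v^2)\cdots W_z(u^n,v^n)
\]
in $2n|\La|$ vector arguments.

Contracting two arguments of a stable form with an admissible matrix gives a
stable form: apply Lemma~\ref{lem:asano} with the other arguments fixed in
$\caU$. For each site $i$, contract $(v_i^t,u_i^{t+1})$ with $I$ for $1\le t<n$,
and $(v_i^n,u_i^1)$ with $O_i$. The former contractions multiply the $n$
matrices, and the latter take the trace against $O_\La$. The result, in any
order, is $Z_O(z)$, which is therefore nonzero.

If $O$ and $O'$ differ only at $j$, contract $(v_j^n,u_j^1)$ last. Then
$Z_O(z)=b[O_j]$ and $Z_{O'}(z)=b[O'_j]$ with the same stable bilinear form $b$.
By Lemma~\ref{lem:asano}, their ratio differs from $1$ by at most
$\frac25/\frac45=\frac12$.
\end{proof}

\subsection{Construction of the classical potential}
Let $\nu_S^\beta$ be the Gibbs state of $h_S+H_S^\Upsilon$ on $\caH_S$, and let
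$\nu^\infty_S$ be its limit as $\beta\to\infty$. Thus
$\nu_\La^\beta=\omega_\La^\beta$. From now on the matrices $O_i$ are admissible
and positive semidefinite. For $A\subset\La$ we define
\begin{equation}\label{eq:w}
 w^\beta_{\La,A}(O)=\sum_{S\subset A}(-1)^{|A\setminus S|}\log\nu^\beta_S(O_S),
\end{equation}
where the term $S=\emptyset$ is zero.

\begin{proposition}\label{prop:w}
For $\beta_{\min}\le\beta\le\infty$ we have $\nu_S^\beta(O_S)\ge\e^{-|S|}$ and
$|w^\beta_{\La,A}(O)|\le\varepsilon^{|A|}$. Moreover, $w^\beta_{\La,A}(O)=0$
unless $A$ is $r$-connected.
\end{proposition}

\begin{proof}
It suffices to treat finite $\beta$, since the claims pass to the limit. Start
from the constant family $I$ and replace $I$ by $O_j$ one site at a time. This
writes $Z_O/Z_I$ as a product of ratios $q_j$, $j\in\La$, with
$|q_j-1|\le\frac12$ on $\bbD_\lambda$ by Proposition~\ref{prop:zero}. Put
$L=\sum_j\log q_j$, using principal logarithms. Each summand is holomorphic near
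$\bbD_\lambda$ and has modulus at most $1$ on $\bbD_\lambda$.

By \eqref{eq:fact} and $\Tr(O_i\caP)=1$,
\[
 Z_O(z_S)=\Tr\bigl(O_S\,T_S(z)^n\bigr),
\]
and likewise for the intermediate families. So $q_j(z_S)=1$ for $j\notin S$,
whence
\[
 |L(z_S)|\le|S|\qquad(z\in\bbD_\lambda).
\]
Since $T_S(\one)^n=\e^{-\beta(h_S+H_S^\Upsilon)}$, all the $q_j(\one_S)$ are
positive and $L(\one_S)=\log\nu_S^\beta(O_S)$. This proves the first claim. By
inclusion--exclusion, the identity in \eqref{eq:cauchy} now gives
$w^\beta_{\La,A}(O)=L_A(\one)$. The inequality in \eqref{eq:cauchy}, with radii
$1<\lambda$, yields
\[
 |w^\beta_{\La,A}(O)|\le|A|(\lambda-1)^{-|A|}=|A|(\varepsilon/2)^{|A|}
 \le\varepsilon^{|A|}.
\]

Finally, let $A$ be the union of nonempty separated sets $A_1,A_2$. For
$S\subset A$ we have $\nu^\beta_S=\nu^\beta_{S\cap A_1}\otimes\nu^\beta_{S\cap A_2}$.
The logarithm in \eqref{eq:w} is thus a function of $S\cap A_1$ plus a function
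of $S\cap A_2$, and the alternating sum of each vanishes.
\end{proof}

\subsection{Gibbsianness -- proof of Theorem~\ref{thm}}
Inverting \eqref{eq:w} gives
\begin{equation}\label{eq:exp}
 \omega^\beta_\La(O_\La)=\exp\sum_{A\subset\La}w^\beta_{\La,A}(O).
\end{equation}
One reads off from \eqref{eq:w} that $w^\beta_{\La,A}(O)$ is real and continuous
in $\beta\in[\beta_{\min},\infty]$. It involves only the $O_i$ with $i\in A$,
and it vanishes if these all equal $I$. For all $\La\supset\bar A$ it has the
same value $w_A^\beta(O)$, which is translation covariant. An $r$-connected set
has $\diam A\le r|A|$, so our choice of $\varepsilon$ gives
\begin{equation}\label{eq:sum}
 \sum_{\substack{A\ni0\\ A\ r\text{-connected}}}
 \e^{c(|A|+\diam A)}\varepsilon^{|A|}\le\sum_{k\ge1}2^{-k}=1 .
\end{equation}
By Proposition~\ref{prop:w} and dominated convergence, for every finite
$\Gamma$,
\begin{equation}\label{eq:lim}
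 \lim_{\La\nearrow\Z^d}\ \sum_{A\subset\La,\ A\cap\Gamma\neq\emptyset}w^\beta_{\La,A}(O)
 =\sum_{A\cap\Gamma\neq\emptyset}w^\beta_A(O),
 \quad\text{uniformly in $\beta$ and $O$.}
\end{equation}

First take $O_i=I$ outside $\Gamma$. By \eqref{eq:exp} and \eqref{eq:lim},
$\omega_\La^\beta(O_\Gamma)$ converges uniformly in $\beta$. The positive
semidefinite admissible matrices span all matrices, because they include $I+Y$
for every $Y=Y^*$ with $Y_{00}=0$ and $\|Y\|\le1$. So the expectation of every
local observable converges uniformly in $\beta$, which proves~(1).

Next take $O_i=Q(x_i)/p(x_i)$ and set
\[
 \Psi^\beta_{\La,A}(x_A)=-w^\beta_{\La,A}(O)-
 \begin{cases}\log p(x_i)&\text{if }A=\{i\},\\ 0&\text{otherwise.}\end{cases}
\]
Define $\Psi_A^\beta$ in the same way from $w_A^\beta$. Then (3) is
\eqref{eq:exp}. The bound in (2) follows from Proposition~\ref{prop:w} and
\eqref{eq:sum}, and the limit in (2) from continuity in $\beta$.

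It remains to check \eqref{eq:dlr}. Denote its right-hand side, with
$\Psi=\Psi^\beta$, by $\gamma(x_\Gamma\,|\,x_{\Gamma^c})$; this is a continuous
function on $\Omega$. Regard $\mu_\La=\mu_\La^{\beta,X}$ as a distribution on
$\Omega$ by fixing a configuration outside $\La$. By (1), $\mu_\La$ converges
weakly to $\mu^{\beta,X}$. By (3) and \eqref{eq:lim},
$\mu_\La(x_\Gamma\,|\,x_{\La\setminus\Gamma})$ converges to
$\gamma(x_\Gamma\,|\,x_{\Gamma^c})$ uniformly in $x$. Let $y\in\Omega_\Gamma$,
and let $f$ depend on finitely many spins outside $\Gamma$. Then
\[
 \int_{\{x_\Gamma=y\}}f\,d\mu^{\beta,X}
 =\lim_{\La\nearrow\Z^d}\int f\,\mu_\La(y\,|\,x_{\La\setminus\Gamma})\,d\mu_\La
 =\int f\,\gamma(y\,|\,x_{\Gamma^c})\,d\mu^{\beta,X}.
\]
This is \eqref{eq:dlr}, for every $\beta\in[\beta_{\min},\infty]$.\qed

\end{document}
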